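\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\bar{\mathbb{Q}}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FS}{\mathfrak{S}}
\newcommand{\gc}{\mathfrak{c}}
\newcommand{\s}{\sigma}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\PSL}{PSL}

\title[Belyi functions, centralizers and moduli]{Belyi functions, centralizers
and the Galois action on connected components of moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We attach to a Belyi function a Galois covering of the line with five branch
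points, from which the function is recovered by dividing by the centralizer of
a local monodromy. The covering yields a surface isogenous to a product whose
fundamental group determines the Belyi function up to holomorphic or
antiholomorphic equivalence.

This gives a short proof of the theorem of Bauer, Catanese and Grunewald that
$\Gal(\Qb/\Q)$ permutes faithfully the connected components of the moduli space
of surfaces of general type. It also gives their theorem on the change of the
fundamental group under Galois conjugation, for every automorphism other than
the identity and complex conjugation.

We end with an example which can be checked by hand.
\end{abstract}
\maketitle

\section*{Introduction}

Serre discovered in 1964 that conjugating a projective variety by an
automorphism of $\Qb$ can change its fundamental group \cite{serre}. Bauer,
Catanese and Grunewald \cite{BCG} showed that almost every automorphism has this
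effect on a suitable \emph{surface isogenous to a product}, that is, on a
quotient of a product of two curves of genera at least $2$ by a finite group
acting freely.

This note gives a direct proof of their two main theorems. We regard $\Qb$ as a
subfield of $\C$ and write $\gc$ for complex conjugation.

\begin{teo}\label{pi1}
For every $\s\in\Gal(\Qb/\Q)\setminus\{1,\gc\}$ there is a surface $X$ isogenous
to a product, defined over $\Qb$, with $\pi_1(X)\not\cong\pi_1(X^\s)$.
\end{teo}

\begin{teo}\label{faithful}
Every nontrivial element of $\Gal(\Qb/\Q)$ moves some connected component of the
coarse moduli space of surfaces of general type.
\end{teo}

The two exceptions in Theorem \ref{pi1} are necessary. In \cite{BCG} the whole
conjugacy class of $\gc$ is excluded; the sharp form above is due to
Gonz\'alez-Diez and Jaikin-Zapirain \cite{GJ}. Both theorems follow in a few
lines from the next one.

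\begin{teo}\label{number}
For every $a\in\Qb$ there is a surface $X_a$ isogenous to a product, defined
over $\Qb$, such that for all $\s,\tau\in\Gal(\Qb/\Q)$
$$\pi_1(X_a^\s)\cong\pi_1(X_a^\tau)\ \Longrightarrow\
\tau(a)\in\{\s(a),\overline{\s(a)}\}.$$
\end{teo}

Let us explain the method. If $D\to D/G=\PP^1$ is the normal closure of a Belyi
function $E\to\PP^1$, then $E=D/H$ for a subgroup $H\subset G$. The fundamental
group of a surface $(D\times C)/G$ sees the action of $G$ on $D$, but it does
not single out $H$, which an automorphism of $G$ may move. This is the central
difficulty. We remove it by enlarging $G$ to a wreath product and adding two
branch points, so that $H$ becomes the \emph{centralizer of the new local
monodromy}. The curve $D$ is then no longer rigid, but this does no harm: only
$D/H\to D/G$ has to be rigid, and this map still has three branch points.

The earlier proofs keep three branch points and overcome the difficulty by
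profinite group theory. In \cite{BCG} the action on $C$ is twisted by all
automorphisms of $G$, in order to embed the kernel of the Galois action in a
product of centres of outer automorphism groups. A theorem on Hilbertian fields
then gives Theorem \ref{faithful}. The statement on fundamental groups is
deduced from it by Artin's theorem on elements of finite order and Catanese's
weak rigidity theorem \cite{cat00,cat03}. The approach of \cite{GJ} goes through
the faithfulness of the Galois action on regular dessins, which rests on
Jarden's theorem on normal automorphisms of free profinite groups \cite{jarden}
and its extensions; see also Guillot \cite{guillot}. None of these results is
used below. On the other hand, \cite{GJ} obtains rigid (Beauville) surfaces,
which our construction does not. For irreducible components, faithfulness had
been proved by Easton and Vakil \cite{EV}.

Several of our ingredients are borrowed. The idea of storing a Belyi function in
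a covering with more branch points goes back to Diaz, Donagi and Harbater
\cite{DDH}, who realized every curve over $\Qb$ as a Hurwitz space. The use of a
second curve with a free action comes from \cite{BCG}, and that of the
$j$-invariant is standard for dessins \cite{schneps}. Proposition \ref{product},
which we prove in full, is a known part of Catanese's theory; compare its
treatment by uniformization in \cite{GT}. What appears to be new is the use of
Proposition \ref{wreath} to bypass the automorphisms of $G$.

Section \ref{s1} recalls the classical results on curves that we need. Section
\ref{s2} contains the construction, and the theorems are proved in Sections
\ref{s3} and \ref{s4}. The last section works out an example of degree $5$.

\section{Belyi functions and their topological type}\label{s1}

Curves are smooth, projective and connected. We use four classical theorems.

\begin{enumerate}
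\item[(A)] \emph{Riemann's existence theorem} \cite[Ch.~6]{topics}. Let $Y$ be a
curve over $\Qb$ and $B\subset Y(\Qb)$ a finite set. Monodromy is an equivalence
between the category of connected finite coverings of $Y$ over $\Qb$ unramified
outside $B$ and that of finite transitive $\pi_1(Y(\C)\setminus B)$-sets.
\item[(B)] \emph{Belyi's theorem} \cite{belyi}. Every curve over $\Qb$ has a
finite morphism to $\PP^1$, defined over $\Qb$ and unramified outside
$\{0,1,\infty\}$.
\item[(C)] An orientation preserving homeomorphism of $\PP^1(\C)$ fixing each of
$0,1,\infty$ is isotopic to the identity relative to these three points
\cite[Prop.~2.3]{FM}.
\item[(D)] \emph{The Dehn--Nielsen theorem for Fuchsian groups}
\cite{macbeath,ZVC}. Every isomorphism $\varphi\colon\Delta\to\Delta'$ between
cocompact discrete subgroups of $\PSL_2(\R)$ has the form
$\varphi(\delta)=F\delta F^{-1}$ for a homeomorphism $F$ of the upper half plane
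$\HH$, possibly reversing the orientation.
\end{enumerate}

\begin{df}
By a \emph{Belyi function} we mean a finite morphism $\beta\colon E\to\PP^1$ of
curves over $\Qb$ whose branch set is exactly $\{0,1,\infty\}$. An
\emph{equivalence} from $\beta$ to another Belyi function
$\beta'\colon E'\to\PP^1$ is a pair of homeomorphisms $f\colon E\to E'$,
$h\colon\PP^1\to\PP^1$ of the underlying Riemann surfaces such that
$\beta'f=h\beta$.
\end{df}

\begin{lem}\label{rigid}
Between two equivalent Belyi functions there is an equivalence $(f,h)$ in which
$f$ and $h$ are both holomorphic or both antiholomorphic.
\end{lem}

\begin{proof}
Let $(f_0,h_0)$ be any equivalence. Counting the points in the fibres, we see
that $\beta$ and $\beta'$ have the same degree and that $h_0$ preserves
$B=\{0,1,\infty\}$. Let $h_1$ be the holomorphic or antiholomorphic automorphism
of $\PP^1$ which has the same effect as $h_0$ on $B$ and on the orientation. By
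(C) there is an isotopy $h_t$ from $h_0$ to $h_1$ relative to $B$.

Over $\PP^1\setminus B$, lift the homotopy $h_t\beta$ through the covering
$\beta'$, starting from $f_0$. We arrive at a map $f_1$ with
$\beta'f_1=h_1\beta$. It is a morphism between connected coverings of the same
degree, hence bijective. It is holomorphic or antiholomorphic according as $h_1$
is, so it extends over the punctures to a bijection $E\to E'$ of the same kind.
\end{proof}

\section{Group actions which remember a Belyi function}\label{s2}

We write $Z_G(s)$ for the centralizer of an element $s$ in a group $G$.

\begin{prop}\label{wreath}
Let $\beta\colon E\to\PP^1$ be a Belyi function of degree $n$, and let $p>n$ be
a prime. There are a finite group $G$ with three generators and a curve $D$ of
genus at least $2$ with a faithful action of $G$, all defined over $\Qb$, such
that:
\begin{enumerate}
\item some element of $G$ of order $p$ has a fixed point on $D$;
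\item for every such element $s$, the map $D/Z_G(s)\to D/G$ is isomorphic to
$\beta$ over $\Qb$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose standard generators of $\pi_1(\PP^1\setminus\{0,1,\infty,2,3\})$, namely
loops around the five points, in this order, with product $1$. The monodromy of
$\beta$ sends them to $(x,y,z,1,1)$, where $x,y,z\in\FS_n$ are nontrivial,
satisfy $xyz=1$, and generate a transitive group $M$. Set
$$G:=V\rtimes M,\qquad V:=\langle e_1\rangle\times\dots\times\langle
e_n\rangle\cong(\Z/p)^n,\qquad me_im^{-1}=e_{m(i)}.$$
Since $M$ is transitive, $G$ is generated by $x,y,e_1$. By (A) the quintuple
$$(x,\ y,\ z,\ e_1,\ e_1^{-1})$$
defines a connected Galois covering $D\to\PP^1$ over $\Qb$ with group $G$. It
has five branch points, so Hurwitz' formula gives
$2g(D)-2\geq|G|(-2+\frac52)>0$.

The nontrivial stabilizers of points of $D$ are the conjugates of
$\langle x\rangle$, $\langle y\rangle$, $\langle z\rangle$ and
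$\langle e_1\rangle$. As $p$ does not divide $n!$, the elements of order $p$
with a fixed point are exactly the $s=e_i^k$ with $1\leq i\leq n$ and $0<k<p$.
This proves (1).

An element $vm$, with $v\in V$ and $m\in M$, conjugates $s=e_i^k$ to
$e_{m(i)}^k$. Hence $Z_G(s)$ is the stabilizer of $i$ for the action of $G$ on
$\{1,\dots,n\}$ through $G/V=M$. The covering $D/Z_G(s)\to\PP^1$ therefore has
monodromy $(x,y,z,1,1)$, and by (A) it is isomorphic to $\beta$.
\end{proof}

\section{Fundamental groups of surfaces isogenous to a product}\label{s3}

\begin{prop}\label{product}
Let a finite group $G$ act faithfully on each of two curves $D$, $C$ of genera
at least $2$, freely on $C$ but not freely on $D$. Let $X=(D\times C)/G$ be the
quotient by the diagonal action, and let $X'=(D'\times C')/G'$ be another
surface of this kind. If $\pi_1(X)\cong\pi_1(X')$, then there is a homeomorphism
$f\colon D\to D'$ with $fGf^{-1}=G'$.
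\end{prop}

\begin{proof}
Uniformize $D=\HH/N$ and $C=\HH/K$. The lifts to $\HH$ of the two actions of $G$
form cocompact Fuchsian groups $\Delta$ and $\Pi$, with exact sequences
$$1\to N\to\Delta\xrightarrow{\ \mu\ }G\to1,\qquad
1\to K\to\Pi\xrightarrow{\ \nu\ }G\to1.$$
By the hypothesis on fixed points, $\Delta$ has torsion and $\Pi$ has none. The
group
$$\Gamma:=\{(\delta,\gamma)\in\Delta\times\Pi\mid\mu(\delta)=\nu(\gamma)\}$$
acts freely on $\HH\times\HH$ with quotient $X$, so $\Gamma\cong\pi_1(X)$. We
identify $N$ and $K$ with the subgroups $N\times1$ and $1\times K$ of $\Gamma$.
The two projections give $\Gamma/K\cong\Delta$ and $\Gamma/N\cong\Pi$.

We claim that $N\cup K$ is the set of elements of $\Gamma$ with nonabelian
centralizer. Indeed, $N$ and $K$ are nonabelian and centralize each other. Any
other element of $\Gamma$ has both coordinates nontrivial, and a nontrivial
element of $\PSL_2(\R)$ has abelian centralizer.

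No group is the union of two proper subgroups. Hence $N$ and $K$ are the two
maximal members among the subgroups contained in $N\cup K$. They are told apart
by the fact that $\Gamma/K$ has torsion while $\Gamma/N$ has none.

With the analogous notation for $X'$, an isomorphism $\Gamma\to\Gamma'$ thus
carries $K$ to $K'$ and $N$ to $N'$. It induces an isomorphism
$\Delta\to\Delta'$ carrying $N$ to $N'$. The homeomorphism of $\HH$ given by (D)
descends to a homeomorphism $f\colon\HH/N\to\HH/N'$ which conjugates
$\Delta/N=G$ to $\Delta'/N'=G'$.
\end{proof}

Now let $\beta$ be a Belyi function, and take $p$, $G$ and $D$ as in Proposition
\ref{wreath}. Choose a curve of genus $3$ over $\Qb$. Its fundamental group maps
onto a free group of rank $3$, hence onto $G$. By (A) the curve has a connected
unramified Galois covering $C$ over $\Qb$ with group $G$. We put
$$X_\beta:=(D\times C)/G.$$
This is a surface isogenous to a product, defined over $\Qb$.

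\begin{teo}\label{main}
Let $\s,\tau\in\Gal(\Qb/\Q)$. If $\pi_1(X_\beta^\s)\cong\pi_1(X_\beta^\tau)$,
then there is a holomorphic or antiholomorphic equivalence from $\beta^\s$ to
$\beta^\tau$.
\end{teo}

\begin{proof}
Conjugation by $\s$ transports the actions of $G$ to $D^\s$ and $C^\s$. It
preserves genera and the existence of fixed points, and it commutes with taking
quotients. Hence $X_\beta^\s=(D^\s\times C^\s)/G$ is a surface as in Proposition
\ref{product}, and the action of $G$ on $D^\s$ has properties (1) and (2) of
Proposition \ref{wreath} with respect to $\beta^\s$. The same holds for $\tau$.

Proposition \ref{product} gives a homeomorphism $f\colon D^\s\to D^\tau$ and an
automorphism $\psi$ of $G$ such that $f\circ g=\psi(g)\circ f$ for all $g\in G$.
Choose $s\in G$ of order $p$ with a fixed point on $D^\s$. Then $\psi(s)$ has
order $p$ and a fixed point on $D^\tau$. Moreover, whatever $\psi$ may be,
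$$\psi(Z_G(s))=Z_G(\psi(s)).$$
So $f$ descends to an equivalence between
$$D^\s/Z_G(s)\to D^\s/G\qquad\text{and}\qquad D^\tau/Z_G(\psi(s))\to D^\tau/G.$$
By property (2) these maps are isomorphic to $\beta^\s$ and $\beta^\tau$. Lemma
\ref{rigid} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{number}]
Let $E$ be an elliptic curve over $\Qb$ with $j(E)=a$, and let
$\beta\colon E\to\PP^1$ be given by (B). By Hurwitz' formula all three of
$0,1,\infty$ are branch points. Put $X_a:=X_\beta$. If
$\pi_1(X_a^\s)\cong\pi_1(X_a^\tau)$, then by Theorem \ref{main} the curve
$E^\tau$ is isomorphic to $E^\s$ or to its complex conjugate. Comparing
$j$-invariants, we get $\tau(a)=\s(a)$ or $\tau(a)=\overline{\s(a)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pi1}]
Since $\s\neq1,\gc$, the sets $\{a\mid\s(a)=a\}$ and $\{a\mid\s(a)=\bar a\}$ are
proper additive subgroups of $\Qb$. Choose $a$ outside their union. Then
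$\pi_1(X_a)\not\cong\pi_1(X_a^\s)$ by Theorem \ref{number}.
\end{proof}

\section{Faithful action on the connected components of the moduli space}
\label{s4}

Let $\mathfrak M$ be Gieseker's coarse moduli space of surfaces of general type
\cite{gieseker}. The Hilbert schemes of $5$-canonical models are defined over
$\Q$, so $\Gal(\Qb/\Q)$ acts on the set $\pi_0(\mathfrak M)$ of connected
components: for $X$ defined over $\Qb$, the element $\s$ sends the component of
$X$ to that of $X^\s$. We use only the standard fact that minimal surfaces in
the same connected component are deformation equivalent, hence diffeomorphic
(see \cite{catbumi}). A surface isogenous to a product has ample canonical
bundle, so it is minimal and of general type.

\begin{proof}[Proof of Theorem \ref{faithful}]
By Theorem \ref{pi1}, the kernel of the action on $\pi_0(\mathfrak M)$ is
contained in $\{1,\gc\}$. A normal subgroup of order $2$ is central. But $\gc$
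is not central, since it maps to a transposition in the Galois group $\FS_3$ of
$t^3-2$. So the kernel is trivial.
\end{proof}

\begin{oss}
Faithfulness on the components of the moduli spaces of \'etale marked surfaces,
also proved in \cite{BCG}, follows at once. Indeed, forgetting the marking
induces a Galois equivariant surjection onto $\pi_0(\mathfrak M)$.
\end{oss}

\section{An explicit example}\label{s5}

Theorem \ref{main} also applies to Belyi functions of genus $0$. Let $a$ be one
of the two real roots $a_\pm=(14\pm4\sqrt6)/25$ of $25a^2-28a+4$, and put
$$b(t):=\frac{t^4(t-1)}{(t-a)^2},\qquad r:=\frac{5a+2}{6}\notin\{0,1,a\}.$$
The equation for $a$ says that $(5a+2)^2=48a$, whence
$$\frac{b'(t)}{b(t)}=\frac{3t^2-(5a+2)t+4a}{t(t-1)(t-a)}
=\frac{3(t-r)^2}{t(t-1)(t-a)}.$$
Thus $\beta_\pm:=b/b(r)$ is a Belyi function of degree $5$, with ramification
types $(4,1)$, $(3,1,1)$ and $(3,2)$ over $0$, $1$ and $\infty$. Its monodromy
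group is transitive of prime degree and contains a transposition, so it is
$\FS_5$. Taking $p=7$, we obtain a surface $X:=X_{\beta_+}$ with group
$G=(\Z/7)^5\rtimes\FS_5$.

\begin{prop}
If $\s(\sqrt6)=-\sqrt6$, then $\pi_1(X)\not\cong\pi_1(X^\s)$.
\end{prop}

\begin{proof}
Otherwise Theorem \ref{main} gives a holomorphic or antiholomorphic equivalence
$(f,h)$ from $\beta_+$ to $\beta_+^\s=\beta_-$. The three ramification types are
distinct, so $h$ fixes $0$, $1$ and $\infty$. Hence $f$ fixes the fourfold zero
$0$, the simple zero $1$ and the triple pole $\infty$, and it sends the double
pole $a_+$ to $a_-$. The first three conditions force $f(t)=t$ or $f(t)=\bar t$,
and this contradicts the fourth.
\end{proof}

\end{document}
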